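\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\renewcommand{\bar}{\overline}

\begin{document}

\title{A classification of power laws for perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuperberg proved that the number of perfect matchings of certain antipodally
symmetric bipartite graphs on the sphere is the square of the number for the
quotient graph. We determine all instances of this law for weighted graphs,
with no assumption about an embedding, a coloring, or the degree of the cover.
Among the results:

1. An involution forces a square number of matchings if and only if the graph
reduces, along tight cuts, to the bipartite double of a solid brick or to the
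dodecahedron.

2. On the sphere, the dodecahedron is the only case that Kuperberg's theorem
misses, up to the same reductions.

3. There are $d$th power laws for every $d$, and we characterize them. None
with $d>2$ comes from a group acting on a connected graph.
\end{abstract}

Let $Z$ be a bipartite graph on the sphere with $4n$ vertices, and suppose that
the antipodal map $g$ preserves $Z$ and exchanges its colors. Kuperberg
\cite{Kuperberg} showed that the number of perfect matchings of $Z$ is the
square of the number of perfect matchings of $Z/g$. Cimasoni and Pham \cite{CP}
extended this to non-bipartite graphs, where the square becomes a sum of two
squares, and to signed enumerations on other surfaces. Both arguments use
Pfaffians, and therefore both need a surface.

In this paper we ask when a $d$-fold cover $Z$ of an arbitrary graph $G$
satisfies
$$P(Z)=P(G)^d,$$
where $P$ is the total weight of all perfect matchings and the edges of $G$
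have arbitrary weights. The question reduces at once to matching covered
graphs. For these we obtain the following answers. (Bricks, solid bricks, and
tight cuts are standard in matching theory and are recalled in
Section~\ref{s:graphs}.)

\begin{enumerate}
\item A graph with an involution has a square number of matchings, for every
symmetric choice of edge multiplicities, if and only if it reduces along tight
cuts to the bipartite double of a solid brick or to the dodecahedron
(Theorem~\ref{th:involution}).
\item For the antipodal map of the sphere, the square law can be characterized
without weights. Up to tight cuts, it holds in Kuperberg's case, for the
dodecahedron, and in no other case (Theorem~\ref{th:sphere}).
\item A connected cover of a brick can obey the power law only if $d\le2$
(Theorem~\ref{th:brick}). For general graphs we give a necessary and sufficient
condition in every degree (Theorem~\ref{th:general}). Every degree occurs, but
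no degree above 2 occurs for a free group action (Theorem~\ref{th:group}).
\item A graph with $s$ solid bricks and $p$ Petersen bricks has exactly $s+2p$
connected double covers that obey the square law. For every other connected
double cover, $P(Z)$ is irreducible over $\R$ (Theorem~\ref{th:count}).
\end{enumerate}

Section~\ref{s:graphs} is mostly a review, and the cycle count in
Section~\ref{s:double} is a standard one. The theorems of the other sections
are new to our knowledge. Section~\ref{s:historical} describes earlier work and
the ideas borrowed from it. We treat solid bricks as a known class and do not
describe them further. Away from the sphere we classify identities between
weighted enumerations, not numerical coincidences at one weighting.

\section{Graphs and covers}
\label{s:graphs}

Graphs are finite and may have multiple edges. They have no loops unless we say
so. A \emph{matching} is always a perfect matching, and the empty graph has one.
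Give each edge $e$ of $G$ an indeterminate $x_e$, and let
$$P(G)=\sum_M x^M,\qquad x^M=\prod_{e\in M}x_e,$$
where $M$ runs over the matchings of $G$. A positive integer value of $x_e$ is
the same thing as a multiplicity for $e$. For polynomials, $f\ge f'$ means that
$f-f'$ has non-negative coefficients.

Let $Z$ be a covering graph of $G$ of degree $d$, not necessarily connected.
Every lift of $e$ has weight $x_e$. We call $Z$ \emph{exact} if $P(Z)=P(G)^d$.
The \emph{trivial} cover, which consists of $d$ copies of $G$, is exact. The
\emph{bipartite double} of $G$ is the double cover in which a closed walk lifts
to closed walks if and only if its length is even. In Kuperberg's theorem, $Z$
is the bipartite double of $Z/g$.

A subgraph $H$ of $G$ is \emph{conformal} if $G-V(H)$ has a matching. An
\emph{alternating cycle} is a conformal cycle of even length, possibly of length
2. Equivalently, it is a cycle which is the symmetric difference of two
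matchings. A cover is \emph{untwisted} if it is trivial over every alternating
cycle. If $G$ is connected, its untwisted covers correspond to actions of the
group $\pi(G)$ obtained from $\pi_1(G)$ by killing the alternating cycles.

\begin{lemma}\label{l:restrict}
An exact cover is exact over every conformal subgraph, and it is untwisted.
\end{lemma}

\begin{proof}
Let $M$ be a matching of $G-V(H)$. Set the weights to 1 on $M$ and to 0 outside
of $H\cup M$ to obtain the first claim. If $H$ is an alternating cycle whose
preimage has $c$ components, the first claim gives $2^c=2^d$.
\end{proof}

A graph is \emph{matching covered} if it is connected, it has an edge, and each
edge lies in a matching. It is enough to study covers of these graphs. Indeed,
if $G$ has no matching, then $Z$ is exact just when it has none. Otherwise
delete the edges of $G$ that lie in no matching. By Lemma~\ref{l:restrict}, $Z$
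is exact if and only if the lifts of the deleted edges lie in no matching and
$Z$ is exact over each remaining component.

\begin{lemma}\label{l:bipartite}
Every untwisted cover of a bipartite, matching covered graph is trivial.
\end{lemma}

\begin{proof}
We may assume that there is more than one edge. Fix a matching. Direct its
edges from white to black and all other edges from black to white. Every edge
lies on a directed cycle, and every directed cycle is alternating. Closed
directed walks decompose into directed cycles, so they are trivial in $\pi(G)$.
In an arbitrary closed walk, an edge traversed backwards can be replaced by the
rest of a directed cycle through that edge. Thus $\pi(G)$ is trivial.
\end{proof}

Let $G$ be matching covered. If $X$ is a set of vertices with complement
$\bar X$, the \emph{cut} $\delta(X)$ is the set of edges between the
\emph{shores} $X$ and $\bar X$. We also write $X$ for the subgraph that it
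induces. The cut is \emph{tight} if every matching contains exactly one of its
edges, and \emph{trivial} if a shore is one vertex. Two cuts \emph{cross} if
each shore of one meets each shore of the other.

The shores of a tight cut are odd and connected, and shrinking either one to a
vertex yields a matching covered graph, called a \emph{contraction}. A
\emph{tight cut decomposition} replaces $G$ by the two contractions of a
non-trivial tight cut, and repeats as long as possible. The cuts used form a
maximal non-crossing family of non-trivial tight cuts of $G$. The final pieces
are \emph{braces} if they are bipartite and \emph{bricks} otherwise. A
\emph{Petersen brick} is the Petersen graph, possibly with multiple edges. A
brick is \emph{solid} if it has no two disjoint odd cycles whose union is
conformal \cite{CLM:solid}. We will use the following results.

\begin{enumerate}
\item[(F1)] (Lov\'asz \cite{Lovasz}; Edmonds, Lov\'asz, and Pulleyblank
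\cite{ELP}.) Up to multiple edges, the bricks and braces of $G$ do not depend on
the decomposition. There are no bricks if and only if $G$ is bipartite. The
bricks are the 3-connected graphs in which deleting any two vertices leaves a
graph with a matching. In a brace, any two disjoint edges lie in a matching.
\item[(F2)] (Carvalho, Lucchesi, and Murty \cite{CLM:bricks}.) Every brick $J$
other than $K_4$, the triangular prism, and the Petersen graph has an edge $e$
such that $J-e$ is matching covered and has exactly one brick.
\item[(F3)] (Lov\'asz \cite{Lovasz}.) In a brick which is not a Petersen brick,
every integer function on the edges with the same sum at all vertices is an
integer combination of matchings.
\item[(F4)] (Edmonds \cite{Edmonds}.) A non-negative function on the edges of a
graph is a convex combination of matchings if and only if its sum is 1 at each
vertex and at least 1 on $\delta(X)$ for each odd set $X$.
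\item[(F5)] (Balas \cite{Balas}; see also \cite{CLM:solid}.) In a solid brick,
the condition on odd sets in (F4) can be omitted.
\item[(F6)] (Kotzig and Lov\'asz; see \cite[Ch.~5]{LP}.) In a matching covered
graph $G$, write $u\sim v$ if $u=v$ or $G-u-v$ has no matching. This is an
equivalence relation. If $B$ is a class, then $G-B$ has exactly $|B|$
components, all of them odd.
\end{enumerate}

\section{Factorization}
\label{s:factor}

One might hope that $P(Z)$ is sometimes the $d$th power of a polynomial other
than $P(G)$, or a product of $d$ different polynomials. Over $\R$ this does not
happen.

\begin{theorem}\label{th:factor}
Let $Z$ be a cover of degree $d$ of a connected graph $G$ with at least one
edge. Suppose that the $d$ lifts of each edge lie in a common matching of $Z$,
as they do if $G$ is matching covered. Then $P(Z)$ has at most $d$ irreducible
factors over $\R$, counted with multiplicity. Equality holds if and only if $Z$
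is exact.
\end{theorem}

\begin{proof}
The polynomial $P(Z)$ is homogeneous of degree $d$ in the variables at each
vertex $v$ of $G$. If $P(Z)=ff'$, then $f$ is homogeneous in these variables of
some degree $d_v$, and $f'$ has degree $d-d_v$. For an edge $e=uv$, the degree
of $P(Z)$ in $x_e$ is $d$, so
$$d\le\min(d_u,d_v)+\min(d-d_u,d-d_v).$$
Hence $d_u=d_v$, and $d_v$ does not depend on $v$. It is positive if $f$ is not
constant. Thus there are at most $d$ factors, and an exact cover attains this
bound.

Suppose that there are $d$ factors. Each has degree 1 at every vertex, so it
has the form $\sum a_Mx^M$. Let $M$ and $M'$ differ by one cycle, and set the
variables outside of $M\cup M'$ to 0. Each factor becomes a real linear form in
$x^M$ and $x^{M'}$, while $P(Z)$ becomes
$$\prod_j\bigl((x^M)^{\lambda_j}+(x^{M'})^{\lambda_j}\bigr),$$
where the $\lambda_j$ are the degrees of the components over the cycle. The
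roots of $1+t^\lambda$ are all real only when $\lambda=1$. Therefore all
$\lambda_j=1$, and $a_M=a_{M'}$ in each factor. Any two matchings are connected
by such steps, so each factor is a multiple of $P(G)$. Finally the coefficient
of $(x^M)^d$ is 1 in both $P(Z)$ and $P(G)^d$.
\end{proof}

For example, let $Z$ be a brace with $4n+2$ vertices which is a double cover of
$G$. The theorem applies by (F1), and $P(G)=0$. So $P(Z)$ is irreducible, and
no polynomial factorization can take the place of Kuperberg's theorem in this
case.

\section{Double covers}
\label{s:double}

A \emph{2-matching} $F$ of $G$ is a collection of disjoint cycles and doubled
edges that covers the vertices. Let $k(F)$ be its number of cycles, and let
$x^F$ be its weight, in which a doubled edge $e$ contributes $x_e^2$. An ordered
pair of matchings adds up to a 2-matching with only even cycles, and each cycle
can be split in two ways. Thus
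\begin{equation}\label{e:square}
P(G)^2=\sum_{F\text{ with no odd cycle}}2^{k(F)}x^F.
\end{equation}

A matching of a double cover $Z$ also projects to a 2-matching. There is one
choice over a doubled edge. Over a cycle $C$, we need a matching of the
preimage that uses one lift of each edge. There are two such matchings if $C$
is even and its preimage is disconnected, or if $C$ is odd and its preimage is
connected. Call $C$ \emph{good} in these cases. In the other cases there are
none. Thus
\begin{equation}\label{e:double}
P(Z)=\sum_{F\text{ with all cycles good}}2^{k(F)}x^F.
\end{equation}
Both formulas remain true if $G$ has loops, counted as cycles of length 1.

\begin{lemma}\label{l:double}
An untwisted double cover is exact if and only if every 2-matching with an odd
cycle has an odd cycle whose preimage is disconnected. In particular, the
bipartite double of a brick is exact if and only if the brick is solid.
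\end{lemma}

\begin{proof}
If $F$ has no odd cycle, its cycles are alternating and hence good. So
\eqref{e:double} contains all terms of \eqref{e:square}. It has another term if
and only if some $F$ has odd cycles and they are all good, since even cycles can
be replaced by doubled edges.

The bipartite double is untwisted and all of its odd cycles are good. A brick
which is not solid has a 2-matching with two odd cycles. In a solid brick,
$F/2$ is a convex combination of matchings by (F5). So $F$ contains a matching
and has no odd cycle.
\end{proof}

We need a refinement at one vertex. Let $P(G;e)$ be the total weight of the
matchings that contain $e$. Let $Z$ be a cover of any degree, let $v$ be a
vertex of $G$, and let $\phi$ assign to each lift $s$ of $v$ an edge $\phi(s)$
at $v$. Let $P(Z;\phi)$ be the total weight of the matchings that cover each
$s$ by a lift of $\phi(s)$. We call $Z$ \emph{ample} if
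\begin{equation}\label{e:ample}
P(Z;\phi)\ge\prod_sP(G;\phi(s))
\end{equation}
for all $v$ and $\phi$. Summing over $\phi$ gives $P(Z)\ge P(G)^d$. For any
fixed $v$, an ample cover is therefore exact if and only if \eqref{e:ample} is
an equality for all $\phi$.

\begin{lemma}\label{l:ample}
An untwisted cover of a connected graph is ample if all of its components have
degree at most 2.
\end{lemma}

\begin{proof}
Both sides of \eqref{e:ample} are multiplicative over components, so we may take
$d=2$. If $\phi$ takes one value $e$, restrict \eqref{e:square} and
\eqref{e:double} to the $F$ in which $e$ is doubled. If it takes two values,
restrict to the $F$ that contain both. In the second case $\phi$ selects one of
the two choices for the cycle through $v$, in both sums. As in
Lemma~\ref{l:double}, every term of the first sum occurs in the second.
\end{proof}

\section{Tight cuts}
\label{s:tight}

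In this section $Z$ is an untwisted cover of degree $d$ of a matching covered
graph $G$, and $\delta(X)$ is a tight cut. Let $G_1=G/\bar X$ and $G_2=G/X$ be
the contractions. The preimage of $X$ need not consist of $d$ copies of $X$.
Nonetheless $Z$ induces covers of $G_1$ and $G_2$.

\subsection{Sheets}

A \emph{tripod} on three vertices $u_1,u_2,u_3$ of a graph is a conformal
subgraph formed by three paths of even length from a vertex $z$ to the $u_i$.
The paths are disjoint except at $z$, and they may have length 0.

\begin{lemma}\label{l:tripod}
Let $u_1,u_2,u_3$ be vertices of a graph $W$ such that each $W-u_i$ has a
matching. Either $W$ has a tripod on these vertices, or they are distinct and
$W-u_1-u_2-u_3$ has a matching.
\end{lemma}

\begin{proof}
Let $N$ be a matching of $W-u_1$. Its symmetric difference with a matching of
$W-u_i$ contains an even path $Q_i$ from $u_1$ to $u_i$ whose edges are
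alternately outside and inside of $N$. The path is conformal. If two of the
vertices coincide, say $u_1=u_3$, then $Q_2$ is a tripod.

Otherwise let $z$ be the last vertex of $Q_3$ that lies on $Q_2$, and let $R$ be
the part of $Q_3$ from $z$ to $u_3$. No edge of $N$ leaves $Q_2$. So $R$ either
has length 0, or begins outside of $N$ and ends in $N$. If $z$ is at even
distance from $u_1$ along $Q_2$, then $Q_2\cup R$ is a tripod, and $N$ matches
its complement. If the distance is odd, then the path in $Q_2\cup R$ from $u_3$
to $u_2$ alternates, and it begins and ends in $N$. Switching $N$ along this
path gives a matching of $W-u_1-u_2-u_3$.
\end{proof}

Let $e,f\in\delta(X)$. A \emph{link} from $e$ to $f$ is an even path in one
shore that joins the ends of $e$ and $f$ and is conformal in that shore.
Deleting the end of any cut edge from a shore leaves a graph with a matching. So
links exist in both shores, by the start of the last proof.

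Lifting a link gives a bijection $\tau_{ef}$ from the lifts of $e$ to the lifts
of $f$. If $e\ne f$, then any link in $X$ and any link in $\bar X$ form an
alternating cycle with $e$ and $f$. Since $Z$ is untwisted, $\tau_{ef}$ depends
on neither the link nor the shore.

Now take three distinct edges $e,f,h$ of the cut and apply Lemma~\ref{l:tripod}
to their ends. The second alternative cannot hold in both shores, because no
matching contains all three edges. So one shore has a tripod. Any two of its
legs form a link, and $Z$ is trivial over the tripod because it is a tree.
Therefore $\tau_{fh}\tau_{ef}=\tau_{eh}$.

It follows that the lifts of the edges of $\delta(X)$ fall into $d$ classes,
each with one lift of each edge. We call them the \emph{sheets} of the cut. The
\emph{induced cover} $Z_1$ of $G_1$ consists of the preimage of $X$ and $d$ new
vertices, each of which receives the edges of one sheet. We define $Z_2$ in the
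same way.

An alternating cycle of $G_1$ is either an alternating cycle of $G$ or a link
closed up through the new vertex. So $Z_1$ is untwisted, and likewise $Z_2$. A
tight cut of $G_1$ has a shore inside $X$, so its sheets are the same in $Z_1$
as in $Z$. Thus we can continue through a tight cut decomposition, and we obtain
an untwisted cover $Z_J$ of each piece $J$.

The construction can be reversed. Given untwisted covers of $G_1$ and $G_2$ of
degree $d$, pair off the lifts of the two contracted vertices, delete them, and
join the corresponding edges. An alternating cycle of $G$ either lies in one
shore or consists of two links and two cut edges. So the result is an untwisted
cover of $G$, and it induces the given covers.

If $Z_2$ is trivial, then $Z$ is obtained from $Z_1$ by replacing each new
vertex by a copy of $\bar X$. In this case the components of $Z$ and $Z_1$
correspond, and they have the same degrees.

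\subsection{Gluing}

\begin{lemma}\label{l:glue}
Suppose that $Z_1$ and $Z_2$ are ample. Then $Z$ is ample. It is exact if and
only if $Z_1$ and $Z_2$ are exact and every matching of $Z$ contains exactly one
edge of each sheet of $\delta(X)$.
\end{lemma}

\begin{proof}
Let a star denote the substitution $x_e\mapsto P(G_2;e)$ for all
$e\in\delta(X)$. Since the cut is tight, $P(G_1;f)^*=P(G;f)$ for every edge $f$
of $G_1$. By symmetry it suffices to prove \eqref{e:ample} for an assignment
$\psi$ at a vertex $v\in X$.

A matching of $Z$ with one edge in each sheet is a pair of matchings of $Z_1$
and $Z_2$ that use the same edge $\phi(s)$ in each sheet $s$. Writing
$P(Z_1;\psi,\phi)$ when both assignments are imposed, we obtain
\begin{align*}
P(Z;\psi)&\ge\sum_\phi P(Z_1;\psi,\phi)\,
   \frac{P(Z_2;\phi)}{\prod_sx_{\phi(s)}}\\
&\ge P(Z_1;\psi)^*\\
&\ge\prod_rP(G_1;\psi(r))^*=\prod_rP(G;\psi(r)),
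\end{align*}
where $r$ runs over the lifts of $v$. The second step uses the ampleness of
$Z_2$, and the third uses that of $Z_1$.

The cover $Z$ is exact if and only if all three steps are equalities for all
$\psi$. For the first step, this is the condition on sheets. For the second, it
says that $Z_2$ is exact, because $P(Z_1;\phi)\ne0$ for all $\phi$ by ampleness.
For the third, it says that $Z_1$ is exact, because the star does not annihilate
a non-zero polynomial with non-negative coefficients.
\end{proof}

\section{Bricks}
\label{s:bricks}

The antipodal quotient of the dodecahedron is the Petersen graph. Over a
Petersen brick, we understand that the dodecahedron has the corresponding
multiple edges.

\begin{theorem}\label{th:brick}
A cover of a brick $J$ is exact if and only if each of its components is one of
the following:
\begin{enumerate}
\item the graph $J$ itself;
\item the bipartite double of $J$, where $J$ is solid;
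\item the dodecahedron with its antipodal involution, where $J$ is a Petersen
brick.
\end{enumerate}
\end{theorem}

We first treat the three exceptions in (F2), and then reduce to them.

\subsection{Three cubic graphs}
\label{s:cubic}

The three 4-cycles of $K_4$ are alternating, and they are the faces of the
antipodal quotient of the cube. So $\pi(K_4)$ has order at most 2.

The three squares of the triangular prism are alternating, and they form a
cylinder. So a connected, untwisted cover of degree $k$ is the prism over a
$3k$-gon.

Label the vertices of the Petersen graph $u_i$ and $w_i$ for $i\in\Z/5$, with
edges $u_iu_{i+1}$ and $w_iw_{i+2}$ and \emph{spokes} $u_iw_i$. As a quotient of
the dodecahedron, the graph lies in the projective plane. Its faces are
$u_0u_1u_2u_3u_4$ and the five pentagons $u_iu_{i+1}w_{i+1}w_{i+3}w_i$. The two
faces at the edge $u_0u_1$ form a disk bounded by an 8-cycle. This cycle omits
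only the adjacent vertices $w_2$ and $w_4$, so it is alternating. By symmetry we
get such a cycle for each of the 15 edges. The Petersen graph has six
matchings, hence at most $\binom62=15$ alternating cycles, so we have found all
of them.

Let $F_1,F_2,F_3$ be the boundaries of the three faces at a vertex $v$, based at
$v$ and oriented coherently. The 8-cycles give the relations
$$F_1F_2=F_2F_3=F_3F_1=1$$
in $\pi$. Thus the $F_i$ are all the same element $z_v$, and $z_v^2=1$. Moving
the base point along an edge $vw$ takes $z_v$ to $z_w$, because the edge lies on
a face. Hence $z_v$ is central. Killing it leaves the fundamental group of the
projective plane, so $|\pi|\le4$. There are two distinct non-zero homomorphisms
$\pi\to\Z/2$, namely the parity of length and the homotopy class in the
projective plane. Therefore
$$\pi\cong\Z/2\times\Z/2.$$

So the Petersen graph has three connected, untwisted double covers. One is the
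bipartite double and one is the dodecahedron. The automorphism $u_i\mapsto
w_{2i}$, $w_i\mapsto u_{2i}$ takes the face on the $u_i$ to the pentagon on the
$w_i$. That pentagon is not contractible, since it is not a face and every
pentagon of the dodecahedron is a face. The automorphism therefore carries the
second cover to the third, which is also a dodecahedron. The only other
non-trivial, connected, untwisted cover has degree 4. It covers the bipartite
double, so it is bipartite.

\subsection{The general case}

A \emph{bisubdivision} of a graph replaces each edge by a path of odd length.
Call a cover of $G$ \emph{small} if, over every conformal bisubdivision of
$K_4$, the prism, or the Petersen graph in $G$, all of its components have
degree at most 2.

\begin{lemma}\label{l:small}
Every exact cover is small. If an untwisted cover of a matching covered graph is
small, then so are the covers induced on the contractions of a tight cut.
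\end{lemma}

\begin{proof}
By Lemma~\ref{l:restrict}, an exact cover is exact over a conformal
bisubdivision. Set all weights to 1 except on the first edge of each subdivided
edge. We obtain an exact cover, say of degree $d$, of one of the three cubic
graphs. It is untwisted, so there is nothing to prove for $K_4$.

In the other two cases, let $S$ be the cut between the two triangles or the set
of spokes. Every matching meets $S$, so every matching of an exact cover has at
least $d$ edges over $S$. Some matching meets $S$ once, and it lifts to a
matching with $k$ edges over $S$ in a component of degree $k$. But the prism
over a $3k$-gon has a matching with at most one edge over $S$. A bipartite cover
of the Petersen graph has a matching with none, since the two pentagons lift to
even cycles. A component of degree $k>2$ would therefore give a matching of the
whole cover with fewer than $d$ edges over $S$.

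For the second claim, let $H$ be one of the conformal bisubdivisions in
$G_1=G/\bar X$, and let $y$ be the contracted vertex. If $y\notin H$, then $H$
is conformal in $G$. If $y$ has degree 2 in $H$, replace it by a link in
$\bar X$.

Suppose that $y$ has three neighbors $u_1,u_2,u_3$ in $H$. Deleting a vertex and
its neighbors from the three cubic graphs leaves the empty graph, an edge, and a
hexagon. Each of these has a matching, and it follows that $H-y-u_1-u_2-u_3$ has
one. Since $H$ is conformal, $X-u_1-u_2-u_3$ has a matching too. By tightness
and Lemma~\ref{l:tripod}, $\bar X$ has a tripod on the other ends of the three
edges. Replace $y$ by this tripod.

In each case we obtain a conformal bisubdivision $H'$ of the same cubic graph in
$G$. By the definition of sheets, the part of $Z$ over $H'$ is a subdivision of
the part of $Z_1$ over $H$. So their components have the same degrees.
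\end{proof}

\begin{lemma}\label{l:degree}
Let $G$ be matching covered with exactly one brick. Every component of a small,
untwisted cover of $G$ has degree at most 2.
\end{lemma}

\begin{proof}
We use induction on the number of edges. If $G$ has a non-trivial tight cut,
then one contraction, say $G_2$, is bipartite by (F1). By
Lemma~\ref{l:bipartite}, $Z_2$ is trivial. So the components of $Z$ have the
same degrees as those of $Z_1$, and induction applies by Lemma~\ref{l:small}.

Otherwise $G$ is a brick. If it is one of the three cubic graphs, the claim is
the definition of a small cover. If not, take an edge $e$ as in (F2). The
restriction of $Z$ to $G-e$ is small and untwisted. The edge $e$ lies on an
alternating cycle, so the ends of each lift of $e$ are already connected over
$G-e$. Again induction applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:brick}]
Let $Z$ be exact. By Lemmas~\ref{l:restrict}, \ref{l:small}, and
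\ref{l:degree}, its components are untwisted and have degree at most 2. They are
ample by Lemma~\ref{l:ample}, so each of them must be exact. It remains to find
the connected, exact double covers.

Suppose that $J$ is not a Petersen brick. Describe an untwisted double cover by
a function $\sigma$ from the edges to $\Z/2$, so that a closed walk lifts to
closed walks when the sum of $\sigma$ along it is 0. Then $\sigma$ has the same
sum on all matchings. Given a closed walk of even length, add up its edges with
alternating signs. The result has sum 0 at every vertex. By (F3) it equals
$\sum c_MM$ for some integers $c_M$, and necessarily $\sum c_M=0$. So $\sigma$
vanishes on the walk. The only connected, untwisted double cover is therefore
the bipartite double, and Lemma~\ref{l:double} says when it is exact.

Suppose that $J$ is a Petersen brick. Parallel edges form alternating cycles, so
they have parallel lifts, and Section~\ref{s:cubic} lists the untwisted covers.
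The bipartite double is not exact, because two disjoint pentagons cover the
vertices. For the dodecahedron, a cycle has connected preimage only if it is not
contractible, and two such cycles in the projective plane always meet. A
2-matching with an odd cycle has at least two. So the dodecahedron is exact by
Lemma~\ref{l:double}.
\end{proof}

\section{General covers}
\label{s:general}

\subsection{The classification}

\begin{theorem}\label{th:general}
Let $G$ be a matching covered graph with a fixed tight cut decomposition. A
cover $Z$ of $G$ of degree $d$ is exact if and only if
\begin{enumerate}
\item[(a)] $Z$ is untwisted;
\item[(b)] for each brick $J$, every component of $Z_J$ is listed in
Theorem~\ref{th:brick}; and
\item[(c)] every matching of $Z$ contains exactly one edge of each sheet of each
cut of the decomposition.
\end{enumerate}
The covers induced by an exact cover are exact.

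Suppose that $Z$ is connected and satisfies (a) and (b), and let $t$ be the
total number of components of degree 2 in the covers $Z_J$. Then $t\ge d-1$, and
if $t=d-1$, then (c) holds automatically.
\end{theorem}

Condition (c) involves no enumeration. For each sheet it can be checked by
finding a matching of least weight and one of greatest weight. The last
assertion of the theorem rests on the following lemma.

\begin{lemma}\label{l:uncross}
Let $Z$ be untwisted. If each sheet of each cut of the decomposition is a cut of
$Z$, then (c) holds.
\end{lemma}

\begin{proof}
We first show that the sheets of every tight cut $\delta(Y)$ are cuts of $Z$, by
induction on the number of cuts of the decomposition that it crosses. If there
are none, then $\delta(Y)$ belongs to the decomposition, or it is trivial and
its sheets are stars of vertices.

Suppose that it crosses the cut $\delta(X)$ of the decomposition. Replacing $Y$
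by $\bar Y$ if necessary, we may assume that
$$A=X\cap Y,\qquad D=\bar X\cap\bar Y$$
are odd, so that $B=X\cap\bar Y$ and $C=\bar X\cap Y$ are even. For each
matching $M$ of $G$,
$$|M\cap\delta(A)|+|M\cap\delta(D)|+2|M\cap E(B,C)|
 =|M\cap\delta(X)|+|M\cap\delta(Y)|=2,$$
where $E(B,C)$ is the set of edges from $B$ to $C$. Thus $\delta(A)$ and
$\delta(D)$ are tight and $E(B,C)$ is empty. Any cut of the decomposition that
crosses $\delta(A)$ or $\delta(D)$ also crosses $\delta(Y)$, and $\delta(X)$
crosses neither. By induction, the sheets of $\delta(A)$ and $\delta(D)$ are
cuts of $Z$.

Between the four parts, a matching has either one edge $AD$, or two edges $AB$
and $BD$, or two edges $AC$ and $CD$. The last two types both occur because $G$
is matching covered. In particular, $B$ and $C$ have matchings. The difference
of matchings of these two types contains an alternating cycle that runs through
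$A$, $B$, $D$, and $C$ in turn. Each of its $d$ lifts meets just one sheet of
each of the cuts $\delta(A)$, $\delta(D)$, $\delta(X)$, and $\delta(Y)$. Use the
lifts to number the sheets of all four cuts.

Since $B$ and $C$ have matchings, a conformal path in $A$ is conformal in $X$
and in $Y$, and one in $D$ is conformal in $\bar X$ and in $\bar Y$. Take one of
$\delta(A),\delta(D)$ and one of $\delta(X),\delta(Y)$. These two cuts share an
edge of the alternating cycle, and any other shared edge is joined to it by a
path which is a link for both cuts. So their numberings agree over all shared
edges. Each edge of the four cuts lies either in all four, or in exactly one
such pair. Hence the four sheets with a given number add up to zero modulo 2.
Three of them are cuts of $Z$, so the fourth is too.

A lifted matching meets each sheet once. So a sheet which is a cut has odd
shores, and every matching $N$ of $Z$ meets it. Let $y$ be the projection of $N$
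divided by $d$. Then $y$ has sum 1 at each vertex and at least 1 on each tight
cut. Let $y_0$ be the average of all matchings of $G$. It has sum greater than 1
on every cut with odd shores that is not tight. By (F4),
$(1-\epsilon)y_0+\epsilon y$ is a convex combination of matchings for small
$\epsilon>0$. Therefore $y$ has sum exactly 1 on each tight cut. So $N$ has $d$
edges over the cut, one in each sheet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Suppose that $Z$ is exact, or that it satisfies (a) and (b). In either case it
is untwisted, and all components of all $Z_J$ have degree at most 2. For braces
this is Lemma~\ref{l:bipartite}, and for the bricks of an exact cover it follows
from Lemmas~\ref{l:small} and \ref{l:degree}. By Lemmas~\ref{l:ample} and
\ref{l:glue}, every cover that occurs during the decomposition is ample.

Now apply Lemma~\ref{l:glue} at each step. It shows that $Z$ is exact if and
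only if every $Z_J$ is exact and the condition on sheets holds at each step, and
that the intermediate covers are then exact. The first requirement is (b), by
Theorem~\ref{th:brick}. The second is equivalent to (c), because ampleness
implies that every matching of $Z_1$ or $Z_2$ extends to a matching of $Z$.

For the last assertion, let there be $k$ pieces. Form a graph $T$ with a vertex
for each component of each $Z_J$. Each sheet gives rise to two contracted
vertices, and we join the components that contain them by an edge of $T$. Then
$T$ has $dk-t$ vertices and $d(k-1)$ edges.

Each vertex of $Z$ belongs to one vertex of $T$. The sheets that contain a given
edge of $Z$ form a path in $T$ between the ends of that edge, and these paths
cover $T$. So $T$ is connected, which gives $t\ge d-1$. If $t=d-1$, then $T$ is
a tree. Deleting one of its edges divides the vertices of $Z$ into two sets, and
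the edges between the two sets form the corresponding sheet.
Lemma~\ref{l:uncross} now gives (c).
\end{proof}

\subsection{Higher powers}

Here is a family that can be checked directly. For $k\ge2$, let $G_k$ consist of
two vertices $u$ and $v$ and $k$ disjoint edges $a_jb_j$, with each $a_j$ and
$b_j$ joined to both $u$ and $v$. Up to multiple edges, its bricks are $k$
copies of $K_4$.

Let $\Lambda$ be a connected graph on $\{1,\ldots,d\}$ with $k$ edges. We build
a connected cover $Z_\Lambda$ of $G_k$, starting with vertices $u_r$ and $v_r$
for $1\le r\le d$. Suppose that the $j$th edge of $\Lambda$ is $rs$, and write
$ab$ for $a_jb_j$. For each $q\ne r,s$, attach a copy of $ab$ to $u_q$ and
$v_q$. Then add two edges $a'b''$ and $a''b'$. Join $a'$ and $b'$ to $u_r$ and
$v_s$, and join $a''$ and $b''$ to $v_r$ and $u_s$.

Put $\alpha=x_{ab}$ and $\beta=x_{ua}x_{vb}+x_{ub}x_{va}$. In a matching, a copy
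of $ab$ contributes $\alpha$ if it is matched internally, and $\beta$ if it
takes $u_q$ and $v_q$. The four primed vertices may take
$$\emptyset,\qquad\{u_r,v_r\},\qquad\{u_s,v_s\},\qquad\{u_r,v_r,u_s,v_s\},$$
with weights $\alpha^2$, $\alpha\beta$, $\alpha\beta$, and $\beta^2$, just as
two copies of $ab$ would. These choices account for $P(G_k)^d$.

The only other choices are $\{u_r,u_s\}$ and $\{v_r,v_s\}$. If $u_r$ is taken in
this exceptional way, then so is $v_r$, and conversely. So the exceptional edges
of $\Lambda$ form cycles along which the two choices alternate. Every even cycle
of $\Lambda$ arises from some matching in this way. Thus \emph{$Z_\Lambda$ is
exact if and only if $\Lambda$ has no even cycle}.

Paths give connected, exact covers of every degree $d\ge3$. All of the covers
$Z_\Lambda$ satisfy (a) and (b), with $t=k$. So an even cycle shows that (c)
cannot be omitted, and a triangle shows that $t=d-1$ is not necessary.

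\section{Symmetry}
\label{s:symmetry}

\subsection{Free actions}

The higher power laws disappear if the cover comes from a symmetry.

\begin{theorem}\label{th:group}
Let $Z$ be an exact cover of a matching covered graph, and suppose that its deck
group is transitive on fibers. Then each component of $Z$ has degree at most 2.
At every tight cut, at least one of the two induced covers is trivial.
\end{theorem}

\begin{lemma}\label{l:pair}
Let $K$ be a connected, untwisted double cover of a matching covered graph $G$.
If $v_1$ and $v_2$ are the lifts of a vertex, then $K-v_1-v_2$ has a matching.
\end{lemma}

\begin{proof}
The graph $K$ is matching covered. If the claim fails, then $v_1$ and $v_2$ lie
in one class $B$ as in (F6), and the deck involution preserves $B$. The
components of $K-B$ are odd, so the involution exchanges them in pairs. Their
images are $|B|/2$ odd components of the complement of the image of $B$. Hence
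the cut around each of these images is tight, and contracting all of them leaves
a bipartite, matching covered graph.

The induced cover of this graph is obtained by contracting the components of
$K-B$, since links can be taken inside them. It is connected and untwisted, in
contradiction with Lemma~\ref{l:bipartite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:group}]
We use induction on the number of vertices. At a trivial cut, one contraction
has two vertices, so its cover is trivial by Lemma~\ref{l:bipartite}. That lemma
and Theorem~\ref{th:brick} also settle braces and bricks.

Let $\delta(X)$ be a non-trivial tight cut. Deck transformations permute its
sheets, so they act on $Z_1$ and $Z_2$, transitively on fibers. These covers are
exact by Theorem~\ref{th:general}. By induction, the components of $Z_i$ have a
common degree $d_i\le2$. If $d_1=d_2=2$, then by Lemma~\ref{l:pair} the
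preimages of $X$ and $\bar X$ both have matchings. Their union has no edge over
the cut, which is impossible in an exact cover. So one $Z_i$ is trivial, and the
components of $Z$ have the same degrees as those of the other.
\end{proof}

\begin{theorem}\label{th:count}
Let $G$ be a matching covered graph with $s$ solid bricks and $p$ Petersen
bricks. Up to isomorphism of covers, exactly $s+2p$ connected double covers $Z$
satisfy $P(Z)=P(G)^2$. For all other connected double covers, $P(Z)$ is
irreducible over $\R$.
\end{theorem}

\begin{proof}
Fix a decomposition. By Section~\ref{s:tight} and Lemma~\ref{l:bipartite},
untwisted double covers of $G$ correspond to choices of an untwisted double
cover of each brick. (The two ways to glue at a cut differ by a deck
transformation.) By Theorem~\ref{th:group}, a connected, exact cover is
non-trivial on exactly one brick. By Theorem~\ref{th:brick} and
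Section~\ref{s:cubic}, there is one choice for a solid brick, two for a Petersen
brick, and none for any other. Each choice has $t=1=d-1$, so it is exact by
Theorem~\ref{th:general}. The last sentence is Theorem~\ref{th:factor}.
\end{proof}

\subsection{Involutions}

Let $g$ be any automorphism of order 2 of a matching covered graph $Z$, and give
each orbit of edges its own weight. Suppose that $\delta(W)$ is a non-trivial
tight cut of $Z$, and that $W$ and $gW$ are disjoint and not joined by an edge.
A \emph{reduction} of $(Z,g)$ shrinks each of $W$ and $gW$ to a vertex.

\begin{theorem}\label{th:involution}
The following are equivalent:
\begin{enumerate}
\item[(i)] For every $g$-invariant choice of positive edge multiplicities, the
number of matchings of $Z$ is a perfect square.
\item[(ii)] No vertex $v$ is equal or adjacent to $gv$, and $P(Z)=P(Z/g)^2$.
\item[(iii)] A sequence of reductions takes $(Z,g)$ either to the bipartite
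double of a solid brick with its deck involution, or to the dodecahedron,
possibly with multiple edges, with its antipodal involution.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). By Hilbert's irreducibility theorem applied to $y^2-P(Z)$, we have
$P(Z)=f^2$ for a polynomial $f$ over $\Q$. For a vertex orbit $o$, grade $x_e$
by the number of ends of $e$ in $o$. Then $P(Z)$ is homogeneous of degree $|o|$,
so $|o|=2$ and $f$ has degree 1. Every variable occurs in $P(Z)$, hence in $f$,
so no edge has both ends in $o$. Thus $Z$ is a double cover of a loopless graph
$G=Z/g$. The monomials of $f$ are matchings of $G$, so $G$ is matching covered.
Theorem~\ref{th:factor} gives (ii). Clearly (ii) implies (i).

Assume (ii). As we have just seen, $G$ is matching covered. If it has a
non-trivial tight cut $\delta(X)$, then by Theorem~\ref{th:group} we may assume
that $Z_2$ is trivial. The preimage of $\bar X$ consists of two copies $W$ and
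$gW$, and their cuts are the two sheets. These cuts are tight by
Theorem~\ref{th:general}. The reduction of $Z$ along them is $Z_1$, which is
connected and exact. Continue until the quotient has no non-trivial tight cut.
It is then a brick by Lemma~\ref{l:bipartite}, and Theorem~\ref{th:brick} gives
(iii).

Finally, the graphs in (iii) satisfy (ii) by Theorem~\ref{th:brick}, so it
suffices to undo one reduction $Z'$ of $Z$. The condition on vertices passes
from $Z'$ to $Z$. The image of $\delta(W)$ is tight in $Z/g$ because matchings
lift. For $e\in\delta(W)$, let $w_e$ be its end in $W$. The substitution
$x_e\mapsto x_eP(W-w_e)$ takes $P(Z')$ to $P(Z)$ and $P(Z'/g)$ to $P(Z/g)$. So
(ii) for $Z'$ implies (ii) for $Z$.
\end{proof}

A brick admits no reductions. So among all bricks, planar or not, the
dodecahedron is the only one with an involution that forces a square, up to
multiple edges.

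\subsection{The sphere}

On the sphere the weights are unnecessary, and we obtain a converse to
Kuperberg's theorem as it was stated.

\begin{theorem}\label{th:sphere}
Let $Z$ be a matching covered graph on the sphere which is invariant under the
antipodal map $g$. The number of matchings of $Z$ is the square of the number of
matchings of $Z/g$ if and only if a sequence of reductions takes $Z$ to one of
the following:
\begin{enumerate}
\item a bipartite graph with $4n$ vertices whose colors are exchanged by $g$;
\item the dodecahedron, possibly with multiple edges, with its antipodal
involution.
\end{enumerate}
\end{theorem}

\begin{proof}
Reductions preserve both the number of vertices modulo 4 and the symmetric
embedding, since $W$ is odd and connected. Under either condition, the graph
$G=Z/g$ has an even number of vertices. (We allow it to have loops.) A
2-matching with an odd cycle therefore has two disjoint ones. They cannot both
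be good, because two non-contractible cycles in the projective plane meet. By
\eqref{e:square} and \eqref{e:double},
$$P(Z)\le P(G)^2.$$
So equality at the weights $x_e=1$ is equivalent to equality of polynomials.

If equality holds, then Theorem~\ref{th:involution} reduces $Z$ to one of the
two cases. Conversely, in the first case every even cycle of the reduced
quotient is good, so \eqref{e:square} and \eqref{e:double} agree for it. In the
second case the reduced graph is exact by Theorem~\ref{th:brick}. Undoing the
reductions preserves equality, as in the proof of
Theorem~\ref{th:involution}.
\end{proof}

For example, the dodecahedron has $36=6^2$ matchings and its quotient has 6. The
icosahedron has 125 matchings, while its quotient $K_6$ has 15. Every
antipodally symmetric brick on the sphere with $4n$ vertices, other than the
dodecahedron, likewise has strictly fewer matchings than the square.

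\begin{question}
For which covers of degree $d\ge3$ does $P(G)$ divide $P(Z)$?
\end{question}

For $d=2$ and $G$ matching covered, the answer is Theorem~\ref{th:count}.

\section{Historical note}
\label{s:historical}

Jockusch \cite{Jockusch} explained the appearance of squares in enumerations of
matchings of plane graphs with rotational symmetry, and Ciucu \cite{Ciucu} found
a factorization for reflections. Kuperberg \cite{Kuperberg} placed these results
in a representation-theoretic setting and added the antipodal theorem. He also
suggested a bijective proof of it, which is the idea behind
Section~\ref{s:double}. The same count for double covers of bipartite graphs is
used by Csikv\'ari \cite{Csikvari}. The counts 36 and 125 above appear in
\cite{Kuperberg} as examples of icosahedral symmetry.

Lu and Wu \cite{LW} proved a square law for grids on the M\"obius strip.
Cimasoni and Pham \cite{CP} showed that $P(Z)=P_0^2+P_1^2$ for the orientation
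cover of any graph of even order on that strip, where $P_0$ and $P_1$ enumerate
the two homology classes of matchings. They observed that the square law holds
just when one class is empty, and they gave a sufficient condition for this,
which amounts to Kuperberg's. This is the closest earlier work;
Theorem~\ref{th:sphere} determines when a class is empty. Cimasoni and Kassel
\cite{CK} studied twisted operators on general covers and derived divisibility
results for dimer partition functions.

The matching theory that we use was developed for other purposes. The Petersen
graph is the exception in Lov\'asz's description of the matching lattice
\cite{Lovasz}, and this is the reason that the dodecahedron is an exception
here. The uncrossing of tight cuts in Lemma~\ref{l:uncross} follows the same
paper. Solid bricks were introduced by Carvalho, Lucchesi, and Murty, who
related them to the fractional matchings studied by Balas
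\cite{Balas,CLM:solid}. The case of the bipartite double in
Lemma~\ref{l:double} is a restatement of their results. The idea of carrying a
bisubdivision of a cubic brick across a tight cut, which we use in
Lemma~\ref{l:small}, is due to Kothari and Murty \cite{KM}.

\begin{thebibliography}{99}

\bibitem{Balas} E. Balas, \emph{Integer and fractional matchings}, Ann. Discrete
Math. \textbf{11} (1981), 1--13.

\bibitem{CLM:bricks} M. H. de Carvalho, C. L. Lucchesi, and U. S. R. Murty,
\emph{On a conjecture of Lov\'asz concerning bricks, II}, J. Combin. Theory
Ser. B \textbf{85} (2002), 137--180.

\bibitem{CLM:solid} M. H. de Carvalho, C. L. Lucchesi, and U. S. R. Murty,
\emph{The perfect matching polytope and solid bricks}, J. Combin. Theory Ser. B
\textbf{92} (2004), 319--324.

\bibitem{CK} D. Cimasoni and A. Kassel, \emph{Graph coverings and twisted
operators}, arXiv:2012.12575.

\bibitem{CP} D. Cimasoni and A. M. Pham, \emph{Identities between dimer
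partition functions on different surfaces}, arXiv:1608.00741.

\bibitem{Ciucu} M. Ciucu, \emph{Enumeration of perfect matchings in graphs with
reflective symmetry}, J. Combin. Theory Ser. A \textbf{77} (1997), 67--97.

\bibitem{Csikvari} P. Csikv\'ari, \emph{Lower matching conjecture, and a new
proof of Schrijver's and Gurvits's theorems}, J. Eur. Math. Soc. \textbf{19}
(2017), 1811--1844.

\bibitem{Edmonds} J. Edmonds, \emph{Maximum matching and a polyhedron with
$0,1$-vertices}, J. Res. Nat. Bur. Standards \textbf{69B} (1965), 125--130.

\bibitem{ELP} J. Edmonds, L. Lov\'asz, and W. R. Pulleyblank, \emph{Brick
decompositions and the matching rank of graphs}, Combinatorica \textbf{2}
(1982), 247--274.

\bibitem{Jockusch} W. Jockusch, \emph{Perfect matchings and perfect squares}, J.
Combin. Theory Ser. A \textbf{67} (1994), 100--115.

\bibitem{KM} N. Kothari and U. S. R. Murty, \emph{$K_4$-free and
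$\overline{C_6}$-free planar matching covered graphs}, J. Graph Theory
\textbf{82} (2016), 5--32.

\bibitem{Kuperberg} G. Kuperberg, \emph{An exploration of the
permanent-determinant method}, Electron. J. Combin. \textbf{5} (1998), R46.

\bibitem{Lovasz} L. Lov\'asz, \emph{Matching structure and the matching
lattice}, J. Combin. Theory Ser. B \textbf{43} (1987), 187--222.

\bibitem{LP} L. Lov\'asz and M. D. Plummer, \emph{Matching Theory}, Ann.
Discrete Math. 29, North-Holland, 1986.

\bibitem{LW} W. T. Lu and F. Y. Wu, \emph{Dimer statistics on the M\"obius strip
and the Klein bottle}, arXiv:cond-mat/9906154.

\end{thebibliography}

\end{document}
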